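\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\H}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\X}{\mathbb X}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gram}{Gram}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}

\title{Flexible Polyhedra with Few Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that an embedded flexible polyhedron in Euclidean or hyperbolic space of dimension $n\ge3$ has at least $2n+2$ vertices. This was known in Euclidean 3-space, where it is sharp. We also show that embedded suspensions in these spaces are rigid. In particular, none of Gaifullin's Euclidean or hyperbolic flexible cross-polytopes is embedded. For embedded flexible polyhedra in an open hemisphere, the least number of vertices is exactly $2n$.
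\end{abstract}

\section*{Introduction}

A polyhedron in $n$-dimensional space is a closed hypersurface made of finitely many simplices, called facets. We think of the facets as rigid plates, hinged along their common faces of dimension $n-2$, called ridges. If this mechanism can change its shape, then the polyhedron is flexible. If it has no self-intersections, then it is embedded.

In Euclidean 3-space, the smallest flexible polyhedra are well understood. Bricard's flexible octahedra \cite{Bricard} all intersect themselves. More generally, Connelly \cite{ConSusp} proved that embedded suspensions (bipyramids) are rigid. He also found the first embedded flexible polyhedron \cite{ConFlex}. Maksimov \cite{Maksimov} went through the combinatorial types with few vertices and showed that at least eight vertices are needed. Gallet, Grasegger, Legersk\'y and Schicho \cite{Penta} found an example with eight.

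Much less is known in higher dimension. Gaifullin \cite{GaiCross} constructed and classified flexible cross-polytopes, the analogues of octahedra, in all spaces of constant curvature; see \cite{Stachel} for a recent geometric study of the simplest family. In \cite{GaiEmb}, he pointed out that the classification leaves open which of them are embedded, and he showed that embedded ones exist in open hemispheres of every dimension. The question remained for Euclidean and hyperbolic spaces. For arbitrary combinatorial types and $n\ge4$, we are not aware of an earlier nontrivial lower bound for the number of vertices. The closest result seems to be Sabitov's rigidity theorem \cite{Sabitov} for pyramids, i.e., polyhedra with a vertex adjacent to all others, under some conditions on their position.

Our main result, Theorem~\ref{thm:main}, says that \emph{every embedded polyhedron with at most $2n+1$ vertices in Euclidean or hyperbolic $n$-space is rigid, for all $n\ge3$.} There is no assumption on the topology, and none of general position. Since a cross-polytope has $2n$ vertices, this answers the question above. We do not know whether the bound is attained outside Euclidean 3-space.

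In Section~\ref{sec:diag}, we show that a flex without overlapping ridges changes the lengths of $n$ disjoint diagonals. The proof is homological, and it replaces the enumeration of combinatorial types. It gives the sharp bound $2n$ for polyhedra without overlapping ridges, and for embedded polyhedra in a hemisphere. In Section~\ref{sec:bonds}, we extend Connelly's theorem on suspensions to all dimensions and to hyperbolic space. Here we analyze the points at infinity of a complex configuration curve, a technique known for linkages as bond theory \cite{BondsI,BondsII}. In Section~\ref{sec:cross}, we locate self-intersections of flexible cross-polytopes. Section~\ref{sec:main} combines these three results.

\section{Preliminary Definitions}\label{sec:def}

In this section we fix our terminology for polyhedra and their motions.

Throughout, $n\ge3$, and $\X^n$ is Euclidean space $\E^n$, hyperbolic space $\H^n$, or the open hemisphere $\Sp^n_+$. We regard them as subsets of $\R^{n+1}$, with coordinates $y_0,\dots,y_n$:
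\begin{gather*}
\E^n=\{y_0=1\},\qquad \H^n=\{\sca yy=-1,\ y_0>0\},\\
\Sp^n_+=\{\sca yy=1,\ y_0>0\}.
\end{gather*}
Here $\sca yy=-y_0^2+y_1^2+\dots+y_n^2$ in the hyperbolic case, and $\sca{\cdot}{\cdot}$ is the standard scalar product otherwise. Points are called \emph{independent} if they are linearly independent as vectors. The convex hull $\conv\sigma$ of a finite set $\sigma$ consists of the nonnegative linear combinations of $\sigma$ that lie in $\X^n$. Central projection to $y_0=1$ identifies $\X^n$ with a convex open subset of affine space, and it preserves convex hulls.

A \emph{pseudomanifold} of dimension $n-1$ is a finite simplicial complex $K$ with three properties. Its maximal faces, the \emph{facets}, have $n$ vertices. Every face with $n-1$ vertices, or \emph{ridge}, lies in exactly two facets. Any two facets are joined by a sequence of facets in which consecutive ones share a ridge.

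A \emph{polyhedron} is such a complex together with a placement of its vertices in $\X^n$ such that every facet is independent. We use the same letter for a vertex and its position. The placement extends to a map $|K|\to\X^n$ that sends each face onto its convex hull. The polyhedron is \emph{embedded} if this map is injective. We call it \emph{proper} if the convex hulls of any two different ridges meet in a set of dimension less than $n-2$. Embedded polyhedra are proper, and so are polyhedra in which any $n$ vertices are independent.

A \emph{motion} is a continuous family of polyhedra with the same complex and the same edge lengths, parametrized by $t$ in an interval. A pair of vertices whose distance is not constant is a \emph{changing diagonal}, and a motion with a changing diagonal is a \emph{flex}. A polyhedron is \emph{flexible} if it is a member of a flex, and \emph{rigid} otherwise. A flex is called embedded, or proper, if all its members are. It is \emph{algebraic} if the interval is open and all coordinates are analytic functions which are algebraic over $\R(t)$.

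\begin{example}\label{ex:trivial}
Take $n$ points in general position in a flat of dimension $n-2$, and join every $n-1$ of them to each of two points $a,b$ outside this flat. The resulting polyhedron has $n+2$ vertices. It is flexible for a trivial reason: $a$ can rotate about the flat. It is not proper.
\end{example}

A \emph{dependency} is a real function $u$ on the vertices such that $\sum_v u(v)v=0$.

\begin{lem}\label{lem:dep}
A polyhedron fails to be embedded if and only if there is a dependency $u\ne0$ such that $\{u>0\}$ and $\{u<0\}$ are faces of $K$.
\end{lem}

\begin{proof}
Two points of $|K|$ with the same image give two different nonnegative linear combinations with the same value, each supported on a face. Their difference is the required dependency. Conversely, a nonzero dependency takes both signs, because $y_0>0$ on $\X^n$. So $\{u>0\}$ and $\{u<0\}$ are disjoint faces whose convex hulls meet.
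\end{proof}

\begin{lem}\label{lem:alg}
If an embedded polyhedron is flexible, then its complex has an embedded algebraic flex.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:dep}, being embedded is an open and semialgebraic condition. In a flex containing the given polyhedron, the parameters of the members congruent to it form a closed set which is not the whole interval. Restriction to a small neighborhood of a boundary point gives an embedded flex.

Let $\{a,b\}$ be a changing diagonal of this flex, and let $S$ be the semialgebraic set of embedded placements with the given edge lengths. The image of the function $\sca{a-b}{a-b}$ on $S$ contains an interval. Over this interval, the function has a semialgebraic section, and on a subinterval the section is analytic and algebraic (see \cite{BCR}).
\end{proof}

The complex $K$ is a \emph{suspension} with \emph{poles} $a,b$ and \emph{equator} $L$ if its facets are the sets $\sigma\cup\{a\}$ and $\sigma\cup\{b\}$, where $\sigma$ runs through the facets of a complex $L$ not containing $a,b$. Then $L$ is a pseudomanifold of dimension $n-2$. The \emph{cross-polytope} $O_n$ has vertices $a_1,b_1,\dots,a_n,b_n$, and its faces are the sets that contain no pair $\{a_i,b_i\}$. It is a suspension with respect to each of these pairs.

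\section{Bounding the Number of Changing Diagonals}\label{sec:diag}

In this section, we prove that a proper flex has $n$ pairwise disjoint changing diagonals. The space $\X^n$ may be any of the three. Homology is reduced and has coefficients modulo~2.

For a graph $G$, let $\Ind(G)$ be the simplicial complex of all vertex sets that contain no edge of $G$. Given a flex, we let $G$ be the graph of changing diagonals on the vertex set of $K$, and we put $\Delta:=\Ind(G)$. The faces of $\Delta$ are the sets of vertices that move as rigid bodies. In particular, $K\subset\Delta$, and the dependencies supported on a face of $\Delta$ do not depend on $t$. (Complexes of this kind, defined by a valuation instead of by constant distances, are used in Gaifullin's proof of the bellows conjecture \cite{GaiBellows}.)

\begin{lem}\label{lem:unique}
An independent face $\tau$ of $\Delta$ with $n$ vertices lies in exactly one maximal face of $\Delta$.
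\end{lem}

\begin{proof}
Let $\nu(t)$ be a continuous unit normal of the hyperplane spanned by $\tau$. Suppose that $\tau\cup\{v\}\in\Delta$, and write $v$ as a linear combination of $\tau$ plus $h\nu$. The coefficients of the combination and the number $h^2$ are determined by the distances in $\tau\cup\{v\}$. So they are constant, and by continuity $h$ is constant. Therefore any two such vertices $v$ have constant distance, and together they form a face of $\Delta$.
\end{proof}

\begin{thm}\label{thm:homology}
For a proper flex, the sum of the facets of $K$ is not a boundary in $\Delta$. In particular, $\tilde H_{n-1}(\Delta)\ne0$.
\end{thm}

\begin{proof}
No face of $\Delta$ contains all vertices. Hence there are two facets of $K$, with a common ridge $\rho$, that lie in different maximal faces of $\Delta$. Let $Y$ be one of these two maximal faces. By Lemma~\ref{lem:unique}, it contains exactly one of the two facets.

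Fix a parameter $t$, and let $\Lambda$ be the flat spanned by $\rho$. Since the polyhedron is proper, we can choose a point $y\in\conv\rho$ that is not in the convex hull of any other ridge of $K$, nor in any flat of dimension less than $n-2$ spanned by vertices. Define an $(n-2)$-cochain $\iota$ on $\Delta$ by setting $\iota(\rho'):=1$ if $y\in\conv\rho'\subset\Lambda$, and $\iota(\rho'):=0$ otherwise.

We claim that $\iota(\partial\tau)=0$ for every dependent face $\tau$ with $n$ vertices. This is clear unless $\iota(\rho')=1$ for some $\rho'\subset\tau$. In that case $\rho'$ spans $\Lambda$, and therefore $\tau\subset\Lambda$. After central projection, $\iota(\partial\tau)$ is the degree modulo~2, computed at the regular value $y$, of a piecewise linear map from the sphere $\partial\tau$ to $\R^{n-2}$. This degree is zero, which proves the claim.

Now define an $(n-1)$-cochain $\phi$ by
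\[
\phi(\tau):=\iota(\partial\tau)\ \text{ if }\tau\subset Y,\qquad \phi(\tau):=0\ \text{ otherwise.}
\]
Let $\sigma$ be a face of $\Delta$ with $n+1$ vertices. If $\sigma\subset Y$, then $\phi(\partial\sigma)=\iota(\partial\partial\sigma)=0$. If $\sigma\not\subset Y$, then every $n$-element subset of $\sigma\cap Y$ is dependent by Lemma~\ref{lem:unique}, and $\phi(\partial\sigma)=0$ by the claim. So $\phi$ is a cocycle. The only ridge of $K$ with $\iota\neq0$ is $\rho$. Hence the value of $\phi$ on the sum of the facets of $K$ is the number of facets through $\rho$ that lie in $Y$, which is~1.
\end{proof}

The next lemma is purely combinatorial. It is essentially known (see \cite{Meshulam}, and \cite{Trung} for a more general classification), but the proof is short, so we include it. An \emph{induced matching} is an induced subgraph in which every vertex has degree~1.

\begin{lem}\label{lem:graph}
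Let $m\ge0$, and let $G$ be a graph with $\tilde H_{m-1}(\Ind(G))\ne0$.

(a) The graph $G$ has $m$ pairwise disjoint edges.

(b) If $G$ has at most $2m+1$ vertices, then it contains an induced matching with $m$ edges, or it is the disjoint union of a 5-cycle and $m-2$ single edges.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $G_0$ be a minimal induced subgraph with $\tilde H_{m-1}(\Ind(G_0))\ne0$. It is not empty. It has no isolated vertex, for otherwise $\Ind(G_0)$ would be a cone. For a vertex $v$ of $G_0$, let $G_v$ be obtained from $G_0$ by deleting $v$ and its neighbors. Then $\Ind(G_v)$ is the link of $v$, and there is an exact sequence
\[
0=\tilde H_{m-1}(\Ind(G_0-v))\to\tilde H_{m-1}(\Ind(G_0))\to\tilde H_{m-2}(\Ind(G_v)).
\]
So the induction hypothesis applies to $G_v$, which therefore has $m-1$ disjoint edges. Adding an edge at $v$ proves (a). We also see that $G_0$ has at least $2m-1+\deg v$ vertices, where the degree is taken in $G_0$.

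If $G_0$ has $2m$ vertices, then all degrees are 1, and (b) holds. Suppose that $G_0=G$ has $2m+1$ vertices. Then all degrees are 1 or 2. If $\deg v=2$, then $G_v$ has $2m-2$ vertices, so by induction all degrees in $G_v$ are~1. Some component $C$ of $G$ has an odd number of vertices. It is a path or a cycle and contains a vertex of degree~2, so all other components are single edges.

If $C$ has three vertices, then $G$ contains an induced matching with $m$ edges. Otherwise $C$ is not a path, because its first vertex would be isolated in $G_v$ when $v$ is its third vertex. So $C$ is a cycle, and deleting three consecutive vertices leaves a single edge. Hence $C$ is a 5-cycle.
\end{proof}

\begin{thm}\label{thm:2n}
A proper flex in $\X^n$ has $n$ pairwise disjoint changing diagonals. Hence $K$ has at least $2n$ vertices. If it has exactly $2n$, then $K=O_n$ and all $n$ diagonals change.
\end{thm}

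\begin{proof}
We combine Theorem~\ref{thm:homology} and Lemma~\ref{lem:graph}. If there are $2n$ vertices, then $\Delta=O_n$. A pseudomanifold contained in another one of the same dimension is equal to it, so $K=O_n$.
\end{proof}

\begin{rem}\label{rem:sharp}
The bound is attained in all three geometries, for every $n$. By \cite[Theorem~1.1]{GaiEmb}, $O_n$ has an embedded flex in $\Sp^n_+$. By \cite[Section~5]{GaiCross}, it has flexes in $\E^n$ and $\H^n$ in which no two adjacent facets lie in a common hyperplane. These are proper. Indeed, suppose that two ridges $\rho\ne\rho'$ span the same flat, and let, say, $a_i\in\rho'\setminus\rho$. Then $\rho\cup\{a_i\}$ is dependent, so it is not a face, and $b_i\in\rho$. Replacing $b_i$ by $a_i$ in a facet through $\rho$ gives an adjacent facet in the same hyperplane.
\end{rem}

\section{Bonds of Suspensions}\label{sec:bonds}

In this section, we prove that embedded suspensions are rigid. From now on, $\X^n$ is $\E^n$ or $\H^n$. We measure distances by
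\[
\delta(v,w):=\tfrac12\sca{v-w}{v-w}\ \text{ in }\E^n,\qquad \delta(v,w):=-\sca vw\ \text{ in }\H^n .
\]
The second expression is the hyperbolic cosine of the distance.

Consider an algebraic flex of a suspension with poles $a,b$ and equator $L$, such that $x:=\delta(a,b)$ is not constant. We assume that the facets $\sigma$ of $L$ are oriented so that their sum is an integral cycle. Let $\vol(\sigma)$ be the $(n-2)$-dimensional volume of $\conv\sigma$. Put $g_\sigma:=(n-2)!\,\vol(\sigma)$ in $\E^n$ and $g_\sigma:=\sqrt{-\det\Gram(\sigma)}$ in $\H^n$. These are positive constants. We define
\[
s_\sigma:=\frac{\det(a,b,\sigma)}{g_\sigma},\qquad \Phi:=\sum_\sigma\vol(\sigma)\,s_\sigma .
\]
In $\E^n$, the function $\Phi$ is $n(n-1)$ times the oriented volume of the suspension.

Our first goal is to show that $\Phi=0$. As $\Phi$ is analytic, we may shrink the parameter interval. We may also apply orientation preserving isometries that depend algebraically on $t$. So we assume that $a$ and $b$ are different points on the \emph{axis} $y_2=\dots=y_n=0$, and that the determinant $d$ of their first two coordinates is positive. Then $d^2=2x$ in $\E^n$ and $d^2=x^2-1$ in $\H^n$. Let $\pi$ be the projection to the last $n-1$ coordinates. We have $\det(a,b,\sigma)=d\det(\pi\sigma)$.

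Let $v,w$ be equal or adjacent vertices of $L$. In $\H^n$, the vectors $a+b$ and $a-b$ are an orthogonal basis of the kernel of $\pi$, hence
\begin{equation}\label{eq:projH}
\sca{\pi v}{\pi w}=\sca vw+\frac{\sca v{a+b}\sca w{a+b}}{2(x+1)}-\frac{\sca v{a-b}\sca w{a-b}}{2(x-1)} .
\end{equation}
In $\E^n$, we have $\sca{v-a}{b-a}=x+c_v$ with $c_v:=\delta(a,v)-\delta(b,v)$, hence
\begin{equation}\label{eq:projE}
\sca{\pi v}{\pi w}=\sca{v-a}{w-a}-\frac{(x+c_v)(x+c_w)}{2x} .
\end{equation}
On the right-hand sides, everything except $x$ is constant.

The coordinates of the vertices generate a field $F$ of transcendence degree~1 over $\C$. It is the function field of a nonsingular projective curve. A \emph{bond} is a pole of $x$ on this curve. Bonds exist because $x$ is not constant. Let $\beta$ be a bond, with local ring $R\subset F$ and maximal ideal $\mathfrak m$. Note that $1/x$ and $1/d$ are in $\mathfrak m$. We extend the scalar product of $\R^{n-1}$ bilinearly to $F^{n-1}$.

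To a nonempty face $\gamma=\{v_0,\dots,v_k\}$ of $L$, we assign the list of vectors
\[
B_\gamma:=\begin{cases}
(\pi v_0,\ \pi v_1,\ \dots,\ \pi v_k)&\text{in }\H^n,\\
(\pi v_0/d,\ \pi v_1-\pi v_0,\ \dots,\ \pi v_k-\pi v_0)&\text{in }\E^n.
\end{cases}
\]
By \eqref{eq:projH} and \eqref{eq:projE}, the Gram matrix of $B_\gamma$ has entries in $R$, and its value at $\beta$ is
\begin{equation}\label{eq:limit}
\Gram(\gamma)\ \text{ in }\H^n,\qquad
\begin{pmatrix}-1/4&0\\0&\Gram(v_1-v_0,\dots,v_k-v_0)\end{pmatrix}\ \text{ in }\E^n.
\end{equation}
So this Gram matrix is invertible over $R$. Let $M_\gamma\subset F^{n-1}$ be the $R$-module with basis $B_\gamma$. It does not depend on the order of the vertices, and $\gamma\subset\sigma$ implies $M_\gamma\subset M_\sigma$.

The next two lemmas say that the equator folds flat at a bond. For $n=3$, the resulting relation between edge lengths is known; see \cite{ConSusp,ZeroSum} for $\E^3$ and \cite{Slutskiy} for $\H^3$. Lattices over $R$ and foldings into $\H^{n-2}$ are used, for arbitrary flexes, in Li's recent proof of the hyperbolic bellows conjecture \cite[Sections~3 and~4]{Li}. The hyperbolic case below is a simple instance of that technique, and we give a direct proof.

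\begin{lem}\label{lem:lattice}
The module $M:=M_\sigma$ is the same for all facets $\sigma$ of $L$.
\end{lem}

\begin{proof}
It suffices to compare facets $\sigma,\sigma'$ whose intersection $\gamma$ has $n-2\ge1$ vertices. Since the Gram matrices are invertible over $R$, we can write $M_\sigma=M_\gamma\oplus R\nu$, where $\nu$ is orthogonal to $M_\gamma$ and $\sca\nu\nu$ is a unit. In the same way, $M_{\sigma'}=M_\gamma\oplus R\nu'$. The orthogonal complement of $M_\gamma$ in $F^{n-1}$ is a line, so $\nu'=\lambda\nu$ for some $\lambda\in F$. Then $\lambda^2$ is a unit of $R$, and so is $\lambda$.
\end{proof}

The square of the determinant of a basis of $M$ is its Gram determinant, which is a unit. Hence the determinant of any $n-1$ vectors in $M$ lies in $R$.

\begin{lem}\label{lem:bond}
The function $\Phi/x$ vanishes at every bond.
\end{lem}

\begin{proof}
Case 1: $\X^n=\E^n$. Here
\[
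\frac\Phi x=\frac{2}{(n-2)!\,d}\sum_\sigma\det(\pi\sigma).
\]
Because $L$ is a cycle, the sum does not change if we subtract the same vector from all $\pi v$. We subtract $\pi v_0$ for some vertex $v_0$ of $L$. As $L$ is connected, all differences $\pi v-\pi v_0$ lie in $M$. So the sum is in $R$, and $\Phi/x\in\mathfrak m$.

Case 2: $\X^n=\H^n$. Here $d/x$ is a unit, so we have to show that the function $\sum_\sigma\vol(\sigma)\det(\pi\sigma)/g_\sigma$ vanishes at $\beta$. The complex vector space $\bar M:=M/\mathfrak mM$ has dimension $n-1$. It inherits a nondegenerate bilinear form and a determinant form. Let $\bar v\in\bar M$ be the class of $\pi v$. For a face $\gamma$, let $W_\gamma$ be the \emph{real} span of the vectors $\bar v$, $v\in\gamma$. By \eqref{eq:limit}, it is isometric to the span of $\gamma$.

If $\sigma$ is a facet and $\gamma\subset\sigma$ has $n-2$ vertices, then $W_\sigma=W_\gamma\oplus\R\nu$ with $\nu\perp W_\gamma$ and $\sca\nu\nu=1$. These two conditions determine $\nu\in\bar M$ up to sign. Therefore all $W_\sigma$ are equal to one real space $W$ of signature $(n-2,1)$.

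All vectors $\bar v$ lie on the hyperboloid $\sca yy=-1$ in $W$. Adjacent ones have negative product, so all lie on the same sheet, which is a copy of $\H^{n-2}$. We obtain a map $|L|\to\H^{n-2}$ that is isometric on every facet. Let $\epsilon_\sigma=\pm1$ be the orientation of the image of $\sigma$. With respect to a positive orthonormal basis of $W$, the determinant of $(\bar v)_{v\in\sigma}$ is $\epsilon_\sigma g_\sigma$. So the value of our function at $\beta$ is a constant multiple of $\sum_\sigma\epsilon_\sigma\vol(\sigma)$. This is the integral of the volume form of $\H^{n-2}$ over a cycle. It is zero because that form is exact.
\end{proof}

Following Connelly's argument in $\E^3$ \cite{ConSusp}, we now group the facets of $L$ according to the branch points of $s_\sigma$.

\begin{thm}\label{thm:phi}
The function $\Phi$ vanishes identically.
\end{thm}

\begin{proof}
The square of $\det(a,b,\sigma)$ is the Gram determinant of the vectors $b-a$ and $v-a$, $v\in\sigma$, in $\E^n$, and it is $-\det\Gram(a,b,\sigma)$ in $\H^n$. In both cases, $s_\sigma^2=q_\sigma(x)$ for a real polynomial $q_\sigma$ of degree at most~2. Moreover, $s_\sigma$ equals $2x\det(B_\sigma)/g_\sigma$ in $\E^n$ and $d\det(B_\sigma)/g_\sigma$ in $\H^n$. By \eqref{eq:limit}, the value of $s_\sigma^2/x^2$ at a bond is $-1$. So $q_\sigma$ has leading term $-x^2$. Since it is nonnegative on an interval, it has two different real roots.

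For every polynomial $q$ among the $q_\sigma$, choose $s_q\in F$ with $s_q^2=q(x)$. Then $\Phi=\sum_qc_qs_q$ with real constants $c_q$. If $q\ne q'$, then $qq'$ has a simple root, so it is not a square in $\C(x)$. Hence $s_qs_{q'}$ has trace zero in the finite extension $F/\C(x)$, and
\[
\Tr\left(\frac{s_q}x\cdot\frac\Phi x\right)=[F:\C(x)]\;c_q\,\frac{q(x)}{x^2}.
\]
By Lemma~\ref{lem:bond}, the argument of the trace vanishes at all points over $x=\infty$. So the trace vanishes at $x=\infty$, and $c_q=0$.
\end{proof}

In $\H^n$, the function $\Phi$ is not the volume. The next lemma shows that it is a weighted volume, with a positive weight that depends only on the poles.

\begin{lem}\label{lem:weight}
Let $a\ne b$ be two fixed points on the axis. There is an absolutely continuous measure $\mu$ on $\X^n$, with positive density outside the axis, such that
\[
\mu(\conv(a,b,\sigma))=\vol(\sigma)\,|s_\sigma|
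\]
for every independent set $\sigma$ of $n-1$ points.
\end{lem}

\begin{proof}
In $\E^n$, we take $n(n-1)$ times the volume. In $\H^n$, we write a point $y$ outside the axis as
\[
y=r(\xi+Aa+Bb),\qquad r:=|\pi y|,\quad \xi:=\pi y/r\in\Sp^{n-2}.
\]
The equation $\sca yy=-1$ becomes
\[
r^{-2}=Q(A,B):=A^2+B^2+2xAB-1 .
\]
So $(A,B,\xi)$ are coordinates outside the axis. They are subject to the conditions that $z:=Aa+Bb$ is future-pointing and $Q>0$. Put $f:=r^{n-1}=Q^{-e}$, where $e:=(n-1)/2$. Denoting partial derivatives by subscripts, we have
\[
f_{AB}=e\,Q^{-e-2}\bigl((e+1)Q_AQ_B-2xQ\bigr).
\]
The vector $z/\sqrt{Q+1}$ is a point of $\H^n$. Let $\alpha_1,\alpha_2$ be its distances to $a$ and $b$. From $Q_A=-2\sca za$, $Q_B=-2\sca zb$ and the triangle inequality, we get
\[
Q_AQ_B=4(Q+1)\cosh\alpha_1\cosh\alpha_2\ge2(Q+1)\cosh(\alpha_1+\alpha_2)>2xQ .
\]
Therefore $f_{AB}>0$. We define $\mu:=d\cdot f_{AB}\;\mathrm dA\,\mathrm dB\,\mathrm d\xi$, where $d=\sqrt{x^2-1}$.

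If $a,b,\sigma$ are dependent, then both sides of the claimed equation are zero. Otherwise, $\pi$ is injective on the span of $\sigma$, and different points $p\in\conv\sigma$ have different coordinates $\xi(p)$. Outside the axis, $\conv(a,b,\sigma)$ is the disjoint union of the sets
\[
\{\xi=\xi(p),\ A\ge A(p),\ B\ge B(p)\},\qquad p\in\conv\sigma .
\]
On such a quadrant, $f$ tends to zero when $A$ or $B$ tends to infinity. So the integral of $f_{AB}$ over the quadrant is $r(p)^{n-1}$.

Let $C:=\{\lambda p\mid 0\le\lambda\le1,\ p\in\conv\sigma\}$. In polar coordinates, we see that $\int r(p)^{n-1}\,\mathrm d\xi$ is $n-1$ times the Euclidean volume of $\pi C$. With respect to the Lorentz form on the span of $\sigma$, the volume of $C$ is $\vol(\sigma)/(n-1)$, and $\pi$ multiplies this volume by $|\det(\pi\sigma)|/g_\sigma$. Hence
\[
\mu(\conv(a,b,\sigma))=d\,\vol(\sigma)\,|\det(\pi\sigma)|/g_\sigma=\vol(\sigma)\,|s_\sigma|.\qedhere
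\]
\end{proof}

\begin{thm}\label{thm:susp}
Every embedded suspension in $\E^n$ or $\H^n$ is rigid.
\end{thm}

\begin{proof}
Otherwise there is an embedded algebraic flex, by Lemma~\ref{lem:alg}. If the distance of the poles were constant, then $\Delta$ would be a cone with apex $a$, contrary to Theorem~\ref{thm:homology}. So $x$ is not constant.

Fix a parameter $t$. Modulo~2, the boundary of the chain $\sum_\sigma[a,b,\sigma]$ is $K$. Let $\Omega$ be the closure of the set of generic points that lie in an odd number of these simplices. As $K$ is embedded, $\Omega$ is a compact region with boundary $K$, and it lies on exactly one side of each facet. We orient $K$ as the boundary of $\Omega$. This integral cycle has the form $\sum_\sigma([b,\sigma]-[a,\sigma])$, for orientations of the facets $\sigma$ that make $L$ a cycle. So $\Omega$ and $\sum_\sigma[a,b,\sigma]$ are integral $n$-chains in $\X^n$ with the same boundary. Consequently, their indicator functions satisfy
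\[
\mathbf 1_\Omega=\sum_\sigma\sign(s_\sigma)\,\mathbf 1_{\conv(a,b,\sigma)}
\]
almost everywhere. Integration with respect to the measure of Lemma~\ref{lem:weight} gives $\Phi(t)=\mu(\Omega)>0$. This contradicts Theorem~\ref{thm:phi}.
\end{proof}

\begin{cor}\label{cor:cross}
No flexible cross-polytope in $\E^n$ or $\H^n$ is embedded.
\end{cor}

\section{Crossings in Cross-Polytopes}\label{sec:cross}

In this section, we sharpen Corollary~\ref{cor:cross}: the self-intersections occur at so many places that they survive the removal of a facet.

Let $a_1,b_1,\dots,a_n,b_n$ be points of $\E^n$ or $\H^n$ whose coordinates are analytic and algebraic functions of $t$. We assume that none of the functions $x_i:=\delta(a_i,b_i)$ is constant, and that all other distances are constant.

For a real function $u$ on these points, with sum zero in the Euclidean case, we put $y_u(t):=\sum_vu(v)v(t)$. In both geometries, $\sca{y_u}{y_{\tilde u}}=-\sum_{v,w}u(v)\tilde u(w)\delta(v,w)$. Therefore
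\begin{equation}\label{eq:pair}
\sca{y_u}{y_{\tilde u}}=\mathrm{const}-\sum_{i=1}^n\bigl(u(a_i)\tilde u(b_i)+u(b_i)\tilde u(a_i)\bigr)\,x_i .
\end{equation}
The use of $\sca{y_u}{y_u}$ for a dependency $u$ is familiar from the theory of tensegrities; see \cite{BezdekConnelly}, and \cite{Zhang} for hyperbolic space.

\begin{lem}\label{lem:indep}
All facets of $O_n$ are independent. Hence the points form an algebraic flex of a cross-polytope.
\end{lem}

\begin{proof}
By symmetry, it suffices to consider a dependency $u$ supported on $\{a_1,\dots,a_n\}$. This set moves as a rigid body, so $y_u=0$ for all $t$. For $k\ne j$, equation \eqref{eq:pair} gives $0=\sca{y_u}{b_j-a_k}=\mathrm{const}-u(a_j)x_j$. Hence $u(a_j)=0$.
\end{proof}

We call a parameter $t_0$ \emph{regular} if $x_i'(t_0)\ne0$ for all $i$. This excludes only a discrete set. We fix a regular $t_0$, evaluate all derivatives there, and put $\kappa_i:=x_i''/x_i'$. For a dependency $u$ at $t_0$, let $m_i(u):=u(a_i)u(b_i)$. Since $y_u(t_0)=0$, differentiating \eqref{eq:pair} once and twice, with $\tilde u=u$, gives
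\begin{equation}\label{eq:second}
\sum_im_i(u)\,x_i'=0,\qquad\sum_im_i(u)\,x_i'\,\kappa_i=-\sca{y_u'}{y_u'} .
\end{equation}
For $k\ne l$, a face of $O_n$ is \emph{of type $(k,l)$} if it consists of one vertex from each pair $\{a_j,b_j\}$ with $j\ne k,l$. There are $2^{n-2}$ such faces, and they are not empty.

\begin{lem}\label{lem:sign}
Let $\gamma$ be a face of type $(k,l)$. There is a dependency $u$ at $t_0$, supported on $\gamma\cup\{a_k,b_k,a_l,b_l\}$, such that
\[
m_k(u)\,x_k'=-m_l(u)\,x_l'\qquad\text{and}\qquad m_k(u)\,x_k'\,(\kappa_k-\kappa_l)<0 .
\]
\end{lem}

\begin{proof}
Any $n+2$ vectors in $\R^{n+1}$ have a dependency $u\ne0$. By \eqref{eq:second}, it suffices to show that $\sca{y_u'}{y_u'}>0$. As $\gamma$ is independent, $u$ is nonzero at one of the other four vertices, say at $b_k$. Let $c\in\gamma$. By \eqref{eq:pair}, we have $\sca{y_u}{a_k-c}=\mathrm{const}-u(b_k)x_k$. Differentiation at $t_0$ shows that $y_u'\ne0$, which finishes the Euclidean case. In the hyperbolic case, $\sca{y_u}c$ is constant. So $y_u'$ is orthogonal to $c$, and the form is positive definite on $c^\perp$.
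\end{proof}

Note that the signs of $m_k(u)$ and $m_l(u)$ in this lemma do not depend on $\gamma$.

\begin{thm}\label{thm:cross}
For every regular parameter, there are indices $k\ne l$ with the following property. Every face $\gamma$ of type $(k,l)$ is the intersection of two facets of $O_n$ whose convex hulls have a common point outside $\conv\gamma$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:cross} and Lemma~\ref{lem:dep}, there is a dependency $u\ne0$ at $t_0$ such that $\{u>0\}$ and $\{u<0\}$ are faces. Then $m_i(u)\le0$ for all $i$. By Lemma~\ref{lem:indep}, these numbers are not all zero.

We claim that $\sca{y_u}{y_u}\ge0$ for all $t$. This is clear in $\E^n$. In $\H^n$, write $y_u=y_+-y_-$, separating the positive and the negative values of $u$. Each of $y_+,y_-$ is a positive combination of the vertices of a face, so it is a future-pointing timelike vector of constant length. The two vectors agree at $t_0$. Hence $y_u$ is a multiple of a difference $v-w$ of two points of $\H^n$, and $\sca{v-w}{v-w}=2\delta(v,w)-2\ge0$. This proves the claim, and it follows that $\sca{y_u'}{y_u'}\ge0$.

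Put $c_i:=-m_i(u)x_i'$. These numbers are not all zero, and \eqref{eq:second} gives $\sum c_i=0$ and $\sum c_i\kappa_i\ge0$. Among the indices with $c_i>0$, let $k$ maximize $\kappa_i$. Among those with $c_i<0$, let $l$ minimize $\kappa_i$. Then
\[
x_k'>0>x_l'\qquad\text{and}\qquad\kappa_k\ge\kappa_l .
\]

Let $\gamma$ be of type $(k,l)$, and let $\tilde u$ be the dependency from Lemma~\ref{lem:sign}. The two relations in that lemma imply $m_k(\tilde u)<0$ and $m_l(\tilde u)<0$. So $\tilde u$ has opposite signs at $a_k,b_k$, and also at $a_l,b_l$. Add to $\gamma$ the two of these four vertices where $\tilde u$ is positive, and call the resulting facet $\tau_+$. Define $\tau_-$ in the same way with the other two. Then $\tau_+\cap\tau_-=\gamma$, and the equation
\[
\sum_{\tilde u(v)>0}\tilde u(v)\,v=\sum_{\tilde u(v)<0}|\tilde u(v)|\,v
\]
gives a common point of $\conv\tau_+$ and $\conv\tau_-$. It is not in $\conv\gamma$, because $\tau_+$ is independent.
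\end{proof}

\section{Embedded Polyhedra with Few Vertices}\label{sec:main}

In this section we prove the main result. By Theorem~\ref{thm:homology} and Lemma~\ref{lem:graph}, only a few graphs of changing diagonals have to be considered. Most of them are excluded by the following lemma.

\begin{lem}\label{lem:isolated}
For an embedded flex in $\E^n$ or $\H^n$, no connected component of the graph of changing diagonals is a single edge.
\end{lem}

\begin{proof}
Assume that $\{a,b\}$ is such a component. If a facet $\tau$ of $K$ contained neither $a$ nor $b$, then $\tau\cup\{a\}$ and $\tau\cup\{b\}$ would be faces of $\Delta$ that lie in no common face. This is impossible by Lemma~\ref{lem:unique}. So every facet contains exactly one of $a,b$. If $\sigma\cup\{a\}$ is a facet, then the second facet through the ridge $\sigma$ must be $\sigma\cup\{b\}$, and vice versa. Hence $K$ is a suspension, contrary to Theorem~\ref{thm:susp}.
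\end{proof}

\begin{thm}\label{thm:main}
Let $n\ge3$. Every embedded polyhedron in $\E^n$ or $\H^n$ with at most $2n+1$ vertices is rigid.
\end{thm}

\begin{proof}
Otherwise, Lemma~\ref{lem:alg} gives an embedded algebraic flex. By Theorem~\ref{thm:homology}, its graph $G$ of changing diagonals satisfies the assumptions of Lemma~\ref{lem:graph}(b) with $m=n$. The union of a 5-cycle and $n-2\ge1$ single edges is excluded by Lemma~\ref{lem:isolated}. So $G$ contains an induced matching $\{a_1,b_1\},\dots,\{a_n,b_n\}$, and the results of Section~\ref{sec:cross} apply to these $2n$ points.

By Lemma~\ref{lem:isolated}, none of these edges is a component. Hence there is exactly one further vertex $w$, and it is adjacent in $G$ to a vertex of each pair. We choose the notation so that all $\{w,b_i\}$ are changing diagonals. Then every face of $K$ that contains some $b_i$ avoids $w$, and so it is a face of $O_n$.

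Let $\mathcal F$ be the set of facets of $O_n$ other than $\{a_1,\dots,a_n\}$. Since $b_1$ lies in a facet of $K$, at least one member of $\mathcal F$ belongs to $K$. Suppose that $\tau,\tau'\in\mathcal F$ share a ridge and that $\tau\in K$. This ridge contains some $b_i$, so both facets of $K$ through it are facets of $O_n$. Hence $\tau'\in K$. The adjacency graph of $\mathcal F$ is the graph of the $n$-cube with one vertex removed, which is connected. It follows that $\mathcal F\subset K$.

Now choose a regular parameter, and let $k,l$ be as in Theorem~\ref{thm:cross}. All facets of $O_n$ through the nonempty face $\gamma:=\{b_j\mid j\ne k,l\}$ belong to $\mathcal F$. So $K$ has two facets with intersection $\gamma$ whose convex hulls meet outside $\conv\gamma$. This contradicts the assumption that the flex is embedded.
\end{proof}

Together with Theorem~\ref{thm:2n} and Remark~\ref{rem:sharp}, we obtain the following comparison of the three geometries.

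\begin{cor}
Let $n\ge3$. The least number of vertices in a proper flex is $2n$ in each of $\E^n$, $\H^n$ and $\Sp^n_+$. The least number of vertices in an embedded flex in $\Sp^n_+$ is also $2n$. In all these cases, the minimum is attained only by cross-polytopes. An embedded flex in $\E^n$ or $\H^n$ has at least $2n+2$ vertices.
\end{cor}

\begin{rem}
Theorem~\ref{thm:main} also holds for polyhedra whose facets are rigid convex polytopes meeting face to face, because such a complex can be triangulated without new vertices.
\end{rem}

\begin{rem}
By the example in \cite{Penta}, the bound $2n+2$ is attained in $\E^3$. That example is a suspension over a pentagon in which one facet is replaced by a pyramid. The same operation, applied to an $(n-2)$-fold suspension of a pentagon, gives a complex with $2n+2$ vertices in every dimension. We do not know whether it has an embedded flex for $n\ge4$.
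\end{rem}

\end{document}
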